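\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Half conformally flat Ricci almost solitons]{The classification of Riemannian half conformally flat Ricci almost solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-dimensional Riemannian half conformally flat Ricci almost solitons are classified without assuming that the soliton field is a gradient. Those which are neither Einstein nor locally conformally flat belong locally to three explicit families. The complete ones are covered by $\mathbb R^4$ and form an infinite-dimensional family of expanding Schouten solitons of bounded curvature, together with a one-parameter family. None is compact.
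\end{abstract}

\maketitle

\section{Introduction}

A \emph{Ricci almost soliton} \cite{PRRS} is a triple $(M,g,X)$, consisting of a manifold, a metric and a vector field, such that
\begin{equation}\label{sol}
\tfrac12\cL_Xg+\rho=\lambda g
\end{equation}
for some function $\lambda$, where $\rho$ is the Ricci tensor. It is \emph{proper} if $\lambda$ is not constant, and \emph{gradient} if $X=\nabla f$. Let $\tau$ be the scalar curvature. In dimension four, the solutions with $\lambda=\frac\tau6+\lambda_0$, $\lambda_0\in\mathbb R$, are the \emph{Schouten solitons}, called steady if $\lambda_0=0$ and expanding if $\lambda_0<0$. They give the self-similar solutions of the Schouten flow $\partial_tg=-2(\rho-\frac\tau6g)$, which is one of the Ricci--Bourguignon flows \cite{CCDMM,CaMa}.

Half conformal flatness is known to be very restrictive for gradient solitons. Chen and Wang \cite{CW} classified the steady and shrinking half conformally flat gradient Ricci solitons, and Catino \cite{Cat} treated quasi-Einstein metrics. Brozos-V\'azquez, Garc\'ia-R\'io and Valle-Regueiro \cite{BGV}, following \cite{BG}, proved that a half conformally flat gradient Ricci almost soliton is locally conformally flat wherever $\|\nabla f\|\ne0$. Their search for strictly half conformally flat examples therefore succeeded only in neutral signature, with $\nabla f$ null.

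These results rest on an identity for the contraction of the Weyl tensor with $\nabla f$, which has no direct counterpart for general $X$. In the non-gradient setting, Catino and Mantegazza \cite{CM} studied locally conformally flat Ricci solitons, and Baird and Pantilie \cite{BP} studied Ricci solitons on the metrics \eqref{ansatz} below.

In this paper we remove the gradient hypothesis in Riemannian signature. Rigidity then fails, even for complete metrics of bounded curvature, but all the solutions that are not Einstein or locally conformally flat can still be determined. Let $(N,h)$ be an oriented three-manifold of constant curvature $c$, let $A$ be a one-form on $N$, and consider on an open subset of $N\times\mathbb R$ the metric
\begin{equation}\label{ansatz}
g_V=Vh+V^{-1}\vartheta^2,\qquad \vartheta=dt+A .
\end{equation}
We say that $g_V$ is of \emph{Gibbons--Hawking type} if $V>0$ is a function on $N$ and $dA=-*dV$, so that $V$ is harmonic. It is of \emph{Beltrami type} if $V=t>0$ and $dA=*A$. Both constructions are known to be half conformally flat: see \cite{GH,JT,LeB} for the first and Pantilie and Wood \cite{PW} for the second.

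\begin{theorem}\label{local}
Let $(M,g,X)$ be a connected four-dimensional Riemannian half conformally flat Ricci almost soliton which is not locally conformally flat. Near each point of a dense open subset of $\{\rho\neq\frac\tau4g\}$, the metric $g$ is isometric to one of the following.
\begin{enumerate}
\item A metric of Beltrami type with $c\ne\frac14$ and $A\not\equiv0$.
\item A metric of Gibbons--Hawking type with $c\neq0$ and $V$ non-constant, such that $Y(V)=bV+1$ for a Killing field $Y$ of $h$ and a constant $b$.
\item A metric $\sigma^{-2}g_V$, where $h=y^{-2}(dy^2+dx_1^2+dx_2^2)$, $A=2q\,x_1dx_2$,
\[
V=p+qy^2,\qquad \sigma=\sigma_0+\sigma_1\Big(\frac py-qy\Big),
\]
and $p,q,\sigma_0,\sigma_1$ are non-zero constants.
\end{enumerate}
Conversely, each of these metrics is locally a half conformally flat Ricci almost soliton, and is neither Einstein nor locally conformally flat. Those in {\rm(1)} and {\rm(2)} are Schouten solitons.
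\end{theorem}

By \cite{BGV}, none of these solitons is gradient. Our main result is the global classification.

\begin{theorem}\label{global}
A complete, simply connected, four-dimensional Riemannian manifold is a half conformally flat Ricci almost soliton, neither Einstein nor locally conformally flat, if and only if it is homothetic to one of the following.
\begin{enumerate}
\item The manifold $\mathbb H^3\times\mathbb R$ with the metric of Gibbons--Hawking type defined by $V=1+V_0$, where $V_0$ is a positive harmonic function on $\mathbb H^3$ with $Y(V_0)=V_0$ for some Killing field $Y$.
\item The manifold $\{y>1\}\times\mathbb R^3$ with the metric
\[
\frac{(y^2+\epsilon)(dy^2+dx_1^2+dx_2^2)+y^2(y^2+\epsilon)^{-1}(dt+2x_1dx_2)^2}{(y-1)^2(y+\epsilon)^2},
\]
where $\epsilon\geq-1$ and $\epsilon\ne0,1$.
\end{enumerate}
The metrics in {\rm(1)} form an infinite-dimensional family of expanding Schouten solitons of bounded curvature. Every compact Riemannian half conformally flat Ricci almost soliton is Einstein or locally conformally flat.
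\end{theorem}

Non-gradient solitons of neutral signature are not treated here.

In Section~\ref{se:2} we show that \eqref{sol} forces a triple Ricci eigenvalue, and we derive structure equations for half conformally flat metrics with this property. Section~\ref{se:3} classifies all such metrics, whether or not they are solitons; the key step is Lemma~\ref{key}. Theorem~\ref{local} is proved in \S\ref{se:4-1} and \S\ref{se:4-2}, and Theorem~\ref{global} in \S\ref{se:4-3}.

\section{Preliminaries}\label{se:2}

From now on $(M,g)$ is a connected Riemannian four-manifold, oriented so that $W^+=0$. Such a conformal structure is real-analytic in suitable coordinates \cite{AHS}. Hence either $W\equiv0$, or $W\ne0$ on a dense set.

\subsection{The Ricci eigenvalues of an almost soliton}

The next argument adapts the one in \cite{CM} for locally conformally flat metrics.

\begin{lemma}\label{triple}
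If \eqref{sol} holds, then at every point the Ricci operator has an eigenvalue of multiplicity at least three.
\end{lemma}

\begin{proof}
The condition $W^+=0$ is invariant under diffeomorphisms and conformal changes, so the linearization of $W^+$ annihilates $\cL_Xg-2\lambda g=-2\rho$. Let $\mathsf A$ and $\mathsf B$ be the blocks $\Lambda^+\to\Lambda^+$ and $\Lambda^-\to\Lambda^+$ of the curvature operator. By Hamilton's formula \cite{Ham}, the variation of $\mathsf A$ in the direction $-2\rho$ is, in his normalization, $\Delta\mathsf A+\mathsf A^2+2\mathsf A^\#+\mathsf B\mathsf B^t$. As $\mathsf A$ is a multiple of the identity, so is $\mathsf B\mathsf B^t$.

If $\mu_1,\dots,\mu_4$ are the eigenvalues of $\rho-\frac\tau4g$, the singular values of $\mathsf B$ are proportional to $|\mu_1+\mu_j|$, $j=2,3,4$. These three numbers are therefore equal. Since $\sum\mu_i=0$, three of the $\mu_i$ coincide.
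\end{proof}

\subsection{Structure equations}

We use the decomposition of $\nabla e$ familiar from relativistic fluids and from the theory of conformal submersions \cite{Cal}. Let $e$ be a unit vector field and $H=e^\perp$. Vectors are identified with one-forms. The symbols $\times$ and $*$ denote the cross product and the Hodge star of $H$, oriented so that $e\wedge Z+*Z$ is self-dual for $Z\in H$. We set $\hat YZ=Y\times Z$ and $Y\odot Z=\frac12(Y\otimes Z+Z\otimes Y)$. Write
\[
\nabla_Ze=\theta Z+\omega\times Z+\Theta Z\quad(Z\in H),\qquad \nabla_ee=\gamma-\omega,
\]
where $\omega,\gamma\in H$ and $\Theta$ is symmetric and trace-free.

Under $Z\mapsto e\wedge Z+*Z$, the Levi-Civita connection of $\Lambda^+$ becomes the connection $\nabla^+Z=(\nabla Z)^H+\nabla e\times Z$ on $H$. Write its curvature as $(d^+)^2Z=\Omega\times Z$. Let $\eta$ be the projection onto $H$, viewed as an $H$-valued one-form, and put $*\eta(Y_1,Y_2)=\eta Y_1\times\eta Y_2$. If $\Theta=0$, the absence of torsion gives
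\begin{equation}\label{torsion}
\begin{aligned}
de&=2*\omega+e\wedge(\gamma-\omega),\\
d^+\eta&=2\theta*\eta+e\wedge(\gamma\times\eta)-(\omega-\theta e)\wedge\eta .
\end{aligned}
\end{equation}
The decomposition of the curvature operator shows that the two conditions
\begin{equation}\label{schouten}
W^+=0,\qquad P:=\tfrac12(\rho-\tfrac\tau6g)=\tfrac n2\,g+(m-n)\,e\otimes e,
\end{equation}
where $m$ and $n$ are functions, are together equivalent to
\begin{equation}\label{Omega}
\Omega=-m\,e\wedge\eta-n*\eta .
\end{equation}
The Ricci eigenvalues are then $3m$ along $e$ and $m+2n$ on $H$. Put $\beta=m-n$.

In the rest of this subsection the Ricci operator has a triple eigenvalue, and we work on $M_0=\{\rho\ne\frac\tau4g\}$. There \eqref{schouten} holds with $\beta\ne0$, and $e$ is determined up to sign.

\begin{lemma}\label{cotton}
One has $\Theta=0$ and, for some function $\kappa$,
\[
dm=\beta\,\Gamma_1,\quad dn=-2\beta\,\Gamma_2,\qquad\text{where }\ \Gamma_1=\gamma+\kappa e,\quad\Gamma_2=\omega-\theta e .
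\]
Moreover, $W$ vanishes on an open subset of $M_0$ if and only if $\omega$ does.
\end{lemma}

\begin{proof}
Since $W^+=0$, the Cotton tensor takes values in $\Lambda^-$. By \eqref{schouten}, the two-forms
\[
d(\tfrac n2+\beta)\wedge e+\beta\,de,\qquad \tfrac12dn\wedge Z+\beta\langle\nabla e,Z\rangle\wedge e\quad(Z\in H)
\]
are thus anti-self-dual. A form $e\wedge Y_1+*Y_2$ is anti-self-dual exactly when $Y_1+Y_2=0$. For the second form this reads
\[
\tfrac12e(n)Z-\beta(\theta Z-\omega\times Z+\Theta Z)+\tfrac12(dn)^H\times Z=0,
\]
which gives $\Theta=0$ and the formula for $dn$. For the first form it reads $(d(\frac n2+\beta))^H=\beta(\gamma+\omega)$, whence $(dm)^H=\beta\gamma$.

If $W=0$, the first form vanishes, and so does its $\Lambda^2H$-component $2\beta*\omega$. Conversely, if $\omega=0$, then $H$ is tangent to umbilical hypersurfaces. The Codazzi equation and $\rho(e,H)=0$ give $W(H,H,H,e)=0$, and together with $W^+=0$ this implies $W=0$.
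\end{proof}

Put $v=\gamma\times\omega$ and $\xi=\kappa\omega+\theta\gamma$. Since $d\log|\beta|=\Gamma_1+2\Gamma_2$, we have
\[
d\Gamma_1=2\,\Gamma_1\wedge\Gamma_2,\qquad d\Gamma_2=-\Gamma_1\wedge\Gamma_2,\qquad\Gamma_1\wedge\Gamma_2=*v+e\wedge\xi .
\]
The computations become much shorter if $\Gamma_1$ and $\Gamma_2$ are absorbed into the connection. We assign weights as follows, and let weights add under products:
\[
\begin{array}{cccccc}
e&\eta&\omega&\gamma&\theta&\kappa\\ \hline
(1,-1)&(0,1)&(1,-3)&(-1,1)&(0,-1)&(-2,3)
\end{array}
\]
On scalar- or $H$-valued forms of weight $(i,j)$, set $\cD=d^++(i\Gamma_1+j\Gamma_2)\wedge{}$. Its curvature is $\Omega\times{}+(2i-j)\Gamma_1\wedge\Gamma_2$, and the equations above become
\begin{equation}\label{str}
\cD e=2*\omega,\qquad\cD\eta=2\theta*\eta+e\wedge(\gamma\times\eta),\qquad\cD\Gamma_1=\cD\Gamma_2=0 .
\end{equation}
For a function or section $Q$ of weight $(i,j)$, write $\cD Q=(\cD_HQ)(\eta)+\dot Q\,e$. Then $\cD_HQ$ has weight $(i,j-1)$ and $\dot Q$ has weight $(i-1,j+1)$. Computing $\cD^2Q$ with \eqref{Omega} and \eqref{str} gives, for $Z=Y_1\times Y_2$,
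\begin{align}
\cD^2_{Y_1,Y_2}Q-\cD^2_{Y_2,Y_1}Q+2\theta\,\cD_ZQ+2\langle\omega,Z\rangle\dot Q&=(2i-j)\langle v,Z\rangle Q-nZ\times Q,\label{hh}\\
(\cD_HQ)^{\textstyle\cdot}(Z)-\cD_Z\dot Q+\cD_{\gamma\times Z}Q&=(2i-j)\langle\xi,Z\rangle Q-mZ\times Q.\label{eh}
\end{align}
The last term of each formula is absent if $Q$ is a function.

\begin{lemma}\label{system}
Put $S=\cD_H\omega$, $k=\cD_H\kappa$ and $\nu=\dot\theta+m$. Then $S$ is symmetric and trace-free, and
\begin{gather}
\dot\omega=\tfrac52v,\qquad\cD_H\theta=-\tfrac32v,\qquad\dot\gamma=k,\qquad\cD_Z\gamma=\nu Z-\xi\times Z,\label{first}\\
3S\gamma=5\theta v-(10\nu-4m)\omega,\label{A}\\
\kappa S=\langle\omega,k\rangle\Id-3\,\omega\odot k-\tfrac32\,v\odot\gamma,\label{B}\\
\dot S=\tfrac74[\hat\gamma,S]+\tfrac{15}2\,\xi\odot\omega-\tfrac52\langle\xi,\omega\rangle\Id.\label{C}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{str}, $\cD(*\eta)=e\wedge(\gamma\times*\eta)$. The identity $\cD^2e=3e\wedge*v$ therefore says that $\tr S=0$ and $2(\dot\omega-v)=3v$. The equation $\cD\Gamma_2=0$ says that $S$ is symmetric and $\dot\omega-v+\cD_H\theta=0$. The $e\wedge H$-component of $\cD\Gamma_1=0$ is $\dot\gamma=k$.

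Any endomorphism $L$ of $H$ satisfies $LY_1\times Y_2+Y_1\times LY_2=(\tr L-L^t)Z$. Evaluating $\cD^2\eta=\Omega\times\eta-\Gamma_1\wedge\Gamma_2\wedge\eta$ on $(e,Y_1,Y_2)$, we obtain
\[
(2\dot\theta-\tr\cD_H\gamma)Z+(\cD_H\gamma)^tZ=-2mZ+\xi\times Z .
\]
This completes the proof of \eqref{first}. It follows that
\begin{align}
\cD_Zv&=\nu Z\times\omega-\langle\xi,\omega\rangle Z+\langle\omega,Z\rangle\xi+\gamma\times SZ,\label{Dv}\\
\cD_Z\xi&=\kappa SZ+\langle k,Z\rangle\omega-\tfrac32\langle v,Z\rangle\gamma+\theta\nu Z-\theta\,\xi\times Z.\label{Dxi}
\end{align}
Equation \eqref{eh} for $Q=\omega$ is
\[
\dot SZ=\tfrac52\cD_Zv-S(\gamma\times Z)+5\langle\xi,Z\rangle\omega-mZ\times\omega .
\]
Its symmetric part is \eqref{C}. Since $\hat\gamma S+S\hat\gamma=-\widehat{S\gamma}$ and $\xi\times\omega=\theta v$, its skew part is $0=-\frac34S\gamma-(\frac52\nu-m)\omega+\frac54\theta v$, which is \eqref{A}.

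Finally, modulo multiples of the identity and skew endomorphisms applied to $Z$, equation \eqref{hh} for $Q=\gamma$ is
\[
(\cD_H\xi)^tZ+2\langle\omega,Z\rangle k\equiv-3\langle v,Z\rangle\gamma .
\]
By \eqref{Dxi}, its symmetric trace-free part is \eqref{B}.
\end{proof}

\subsection{Metrics of Gibbons--Hawking and Beltrami type}

For a function $F$ on $N\times\mathbb R$, write $dF=DF+F'\vartheta$, where the prime denotes $\partial_t$.

\begin{lemma}\label{models}
In \eqref{ansatz} let $h$ be any metric. Suppose that $V'=2\theta_0$ is constant and that $d\vartheta=-*_hDV$. Then $W^+(g_V)=0$ if and only if $h$ has constant curvature $c$. In that case \eqref{schouten} holds with
\[
e=V^{-1/2}\vartheta,\qquad m=0,\qquad n=(c-\theta_0^2)/V,\qquad\omega=-\tfrac12D\log V .
\]
\end{lemma}

\begin{proof}
The field $e$ has $\Theta=0$, $\gamma=0$, $\theta=\theta_0V^{-1/2}$ and $\omega-\theta e=-\frac12d\log V$. Identify $H$ isometrically with the pull-back of $TN$ by means of $\eta_0=V^{-1/2}\eta$. By \eqref{torsion}, $d^+\eta_0=2\theta_0*\eta_0$. A metric connection on $H$ is determined by the exterior derivative of $\eta_0$, so $\nabla^+=\nabla^h+\theta_0\,\eta_0\times{}$. Hence $\Omega=\Omega^h+\theta_0^2*\eta_0$, where $\Omega^h$ is the curvature of $h$.

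The self-dual part of $\Omega$ is scalar exactly when $h$ is Einstein. Then $\Omega^h=-c*\eta_0$, and \eqref{Omega} gives $m$ and $n$.
\end{proof}

The two types of the introduction are the cases $\theta_0=0$ and $\theta_0=\frac12$. With $c_0=c-\theta_0^2$, they satisfy
\begin{equation}\label{ricci}
\rho=2c_0h,\qquad\tau=6c_0/V,\qquad\rho-\tfrac\tau6g_V=c_0(h-V^{-2}\vartheta^2).
\end{equation}
The substitution $(V,h,\vartheta)\mapsto(aV,h/a,\sqrt a\,\vartheta)$, with $a>0$ constant, leaves $g_V$ unchanged. We use it to normalize $c$ or $\theta_0$.

We call $\sigma^{-2}g_V$ a \emph{radial metric} if $g_V$ is of Gibbons--Hawking type and
\begin{equation}\label{radial}
h=dr^2+s(r)^2g_\Sigma,\qquad V_r=\mu/s^2,\qquad\sigma_r=\sigma_1T,\qquad T:=sV,
\end{equation}
where $V$ and $\sigma$ depend only on $r$, and $\mu\neq0$ and $\sigma_1$ are constants. Then $s_{rr}=-cs$, $T_{rr}=-cT$, and the surface $\Sigma$ has constant curvature $s_r^2+cs^2$. Hence
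\[
C:=c\sigma+\sigma_1T_r
\]
is constant. The Hessian of $\sigma$ for $g_V$ has the eigenvalue $\sigma_r(s_r/s+V_r/2V)/V$ on $H$ and the eigenvalue $-\sigma_rV_r/2V^2$ along $e$. The Schouten tensor of $\sigma^{-2}g_V$ is $P(g_V)+\sigma^{-1}\Hes_\sigma$ modulo $g_V$. So a radial metric satisfies \eqref{schouten}, with
\begin{equation}\label{beta}
\beta=-C\sigma/V,\qquad\omega=-\tfrac12d\log V,\qquad\gamma=d\log|\sigma| .
\end{equation}

\section{Half conformally flat metrics with a triple Ricci eigenvalue}\label{se:3}

In this section the Ricci operator has a triple eigenvalue and $W\not\equiv0$. By Lemma~\ref{cotton}, $\omega\ne0$ on a dense subset of $M_0$.

\begin{lemma}\label{key}
The field $v=\gamma\times\omega$ vanishes identically.
\end{lemma}

\begin{proof}
Suppose that $v\ne0$ on an open set. By \eqref{B}, $\kappa$ cannot vanish on an open subset of it, so we may assume $\kappa\neq0$. Choose a positive orthonormal frame $E_1,E_2,E_3$ of $H$ with
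\[
\omega=wE_3,\qquad\gamma=aE_1+bE_3,\qquad v=-awE_2,\qquad a,w>0 .
\]
Equation \eqref{B} gives
\begin{equation}\label{comp}
\begin{gathered}
\kappa S_{11}=\kappa S_{22}=wk_3,\qquad\kappa S_{12}=\tfrac34a^2w,\\
\kappa S_{13}=-\tfrac32wk_1,\qquad\kappa S_{23}=-\tfrac32wk_2+\tfrac34abw .
\end{gathered}
\end{equation}
Define $x$ by $S_{13}=xaw$. The first and third components of \eqref{A} give
\begin{equation}\label{x}
S_{11}=-xbw,\qquad k_1=-\tfrac23\kappa xa,\qquad k_3=-\kappa xb,\qquad 3x(a^2+2b^2)=4m-10\nu .
\end{equation}

\emph{Step 1: an algebraic relation.} All terms of \eqref{B} have the same weight, so we may differentiate it along $e$. Modulo the identity,
\[
\dot\kappa S+\kappa\dot S\equiv-3\,\omega\odot\dot k-9\,v\odot k-\tfrac32\,\dot v\odot\gamma,\qquad\text{where }\ \dot v=k\times\omega+\tfrac52\gamma\times v .
\]
Subtract the $22$-entry from the $11$-entry. This removes $\dot\kappa$ and $\dot k$, and by \eqref{C} it leaves
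\[
\tfrac72\kappa\,(aS_{23}-2bS_{12})=-9awk_2-\tfrac32aw\big(k_2+\tfrac52ab\big).
\]
With \eqref{comp} we get $k_2=-\frac3{14}ab$ and $\kappa S_{23}=\frac{15}{14}abw$. The second component of \eqref{A}, which is $aS_{12}+bS_{23}=-\frac53\theta aw$, now becomes
\begin{equation}\label{rel}
63\,|\gamma|^2+27\,b^2+140\,\theta\kappa=0,\qquad\text{that is,}\qquad140\,\theta\kappa=-(63a^2+90b^2).
\end{equation}

\emph{Step 2: its derivative.} All terms of \eqref{rel} have weight $(-2,2)$. From \eqref{first} and $b=\langle\gamma,\omega\rangle/|\omega|$ we obtain, in the frame $E_i$,
\begin{align*}
\tfrac12\cD_H|\gamma|^2&=\nu\gamma-\kappa v=(\nu a,\ \kappa aw,\ \nu b),\\
\cD_Hb&=\nu E_3-E_3\times\xi+\tfrac awSE_1=\big(-xab,\ -\theta a+\tfrac{3a^3}{4\kappa},\ \nu+xa^2\big),\\
\cD_H(\theta\kappa)&=\theta k-\tfrac32\kappa v=\big(-\tfrac23\theta\kappa xa,\ -\tfrac3{14}\theta ab+\tfrac32\kappa aw,\ -\theta\kappa xb\big).
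\end{align*}
Apply $\cD_H$ to \eqref{rel}. At a point where $b=0$, the second component would read $336\,\kappa aw=0$. Hence $b\ne0$. Dividing the first component by $a$ and the third by $b$, and eliminating $\theta\kappa$ by \eqref{rel}, we find
\[
21\nu=-x(7a^2+b^2),\qquad20\nu=-x(13a^2+10b^2).
\]
Thus $x(133a^2+190b^2)=0$, so $x=\nu=0$. By \eqref{x}, $m$ vanishes on an open set. Then $\gamma=0$ there by Lemma~\ref{cotton}, which contradicts $v\ne0$.
\end{proof}

\begin{theorem}\label{fluid}
Let $(M,g)$ be half conformally flat but not locally conformally flat, and suppose that the Ricci operator has a triple eigenvalue.
\begin{enumerate}
\item[(i)] On an open subset of $M_0$ where $\gamma\equiv0$, the metric is locally of Beltrami type with $c\ne\frac14$, or of Gibbons--Hawking type with $c=\pm1$ and $V=1/|\beta|$.
\item[(ii)] Near a point of $M_0$ where $\gamma\ne0$ and $\omega\ne0$, the metric is radial, with $\sigma_1C\neq0$.
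\end{enumerate}
These two cases cover a dense open subset of $M_0$.
\end{theorem}

\begin{proof}
Work first where $\omega\ne0$. Since $v=0$, the trace of \eqref{Dv} gives $\langle\xi,\omega\rangle=0$. As $\xi$ is parallel to $\omega$, it vanishes. Comparing \eqref{Dxi} with \eqref{B} shows that $\omega\odot k$ is a multiple of the identity. Hence $k=0$, and then $\kappa S=0$ and $\theta\nu=0$. Next, $\cD_H\theta=0$, so \eqref{hh} gives $\dot\theta=0$. Thus $\nu=m$ and $\theta m=0$.

Where $\theta\ne0$, the function $m$ vanishes locally, so $\gamma=0$ and $\kappa=0$. Where $\theta=0$, the equation $\xi=0$ gives $\kappa=0$. By density, on all of $M_0$,
\[
\kappa=0,\qquad\theta\gamma=0,\qquad\cD\theta=0,\qquad\nu=m .
\]

(i) If $\gamma\equiv0$, then $m=\nu=0$ by \eqref{first}. The function $V=1/|n|$ satisfies $d\log V=-2\Gamma_2$, so $\theta_0=V^{1/2}\theta$ is constant. Put $h=V^{-1}g|_H$ and $\vartheta=V^{1/2}e$. Since $\Theta=0$ and $e(\log V)=2\theta$, the tensor $h$ descends to the local space of integral curves of $e$. By \eqref{torsion}, $d\vartheta=-*_hDV$. This closed form is horizontal, so it descends too, and $\vartheta=dt+A$. Also $V'=2\theta_0$.

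Lemma~\ref{models} now applies, and $c-\theta_0^2=\pm1$. If $\theta_0=0$, the metric is of Gibbons--Hawking type. Otherwise we choose the sign of $e$, rescale so that $\theta_0=\frac12$, and take $t=V$. This gives the Beltrami type.

(ii) Here $\theta=0$ and $\Gamma_1\wedge\Gamma_2=0$, so $\gamma$ and $\omega$ are closed. Write $\gamma=d\log\sigma$ and $\omega=-\frac12d\log V$, and put $h=\sigma^2V^{-1}g|_H$ and $\vartheta=\sigma V^{1/2}e$. As before, $g=\sigma^{-2}g_V$ with $d\vartheta=-*_hdV$. By Lemma~\ref{models}, $h$ has constant curvature.

The Ricci tensors of both $g$ and $g_V$ are multiples of $h$ on $H$. So the same holds for the $g_V$-Hessian of $\sigma$, that is, for $\nabla^hd\sigma-d\log V\odot d\sigma$. Since $d\sigma\wedge dV=0$, this says that $\nabla^h(d\sigma/V)$ is a multiple of $h$. Hence $h=dr^2+s(r)^2g_\Sigma$ and $d\sigma/V=\sigma_1s\,dr$. Harmonicity of $V=V(r)$ completes \eqref{radial}, and $C\neq0$ by \eqref{beta}.
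\end{proof}

\section{Half conformally flat Ricci almost solitons}\label{se:4}

It remains to decide which metrics of Theorem~\ref{fluid} are almost solitons. All those of Beltrami type are. Indeed, $\cL_{\partial_t}g_V=h-V^{-2}\vartheta^2$, so by \eqref{ricci} the field $X=-2c_0\partial_t$ solves \eqref{sol} with $\lambda=\frac\tau6$.

Let now $g_V$ be of Gibbons--Hawking type, and put $K=\partial_t$. We say that a vector field $X$ has \emph{source} $\varsigma$ if
\[
\cL_Xg_V\equiv\varsigma\,(h-V^{-2}\vartheta^2)=\partial_\varepsilon|_{0}\,g_{V+\varepsilon\varsigma}\qquad\text{modulo multiples of }g_V,
\]
where $h$ and $\vartheta$ are held fixed. Equation \eqref{sol} says that $X$ has source $2\beta V$. This source is $-2c$ for $g_V$ itself, and $-2C\sigma$ for a radial metric.

In this section $\times$, $\curl$ and $\dv$ refer to $h$, and $D$ is the horizontal lift of $\nabla^h$. Write $X=Z+fK$ with $\vartheta(Z)=0$, and view $Z$ as a $t$-dependent field on $N$. Then $X$ has source $\varsigma$ if and only if, for some function $\ell$ and some field $R$,
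\begin{equation}\label{src}
DZ=\ell\Id+\hat R,\qquad Df=dV\times Z-V^2Z',\qquad Z(V)+V(\ell-f')=\varsigma .
\end{equation}

There are two basic examples. For a radial metric, $s\,\partial_r$ has source $T_r$. Next, let $Y$ be a Killing field of $h$ with $Y(V)=bV+\varsigma$, where $b$ and $\varsigma$ are constants. Then $\cL_YdA=b\,dA$, so $Y$ has a local lift $\tilde Y$ with $\cL_{\tilde Y}\vartheta=b\vartheta$, and
\begin{equation}\label{lift}
\cL_{\tilde Y}g_V=b\,g_V+\varsigma\,(h-V^{-2}\vartheta^2).
\end{equation}

\subsection{Radial case}\label{se:4-1}

\begin{lemma}\label{radsol}
A radial metric with $C\neq0$ is an almost soliton if and only if, after normalizing $c$, one has $c=-1$, $s=1/y$, $\Sigma$ is flat and $V=p+qy^2$ with $pq\neq0$.
\end{lemma}

\begin{proof}
For such data $T_r=p/y-qy$, $\sigma=\sigma_0+\sigma_1T_r$ and $C=-\sigma_0$. The field $\partial_y=-s\,\partial_r$ has source $-T_r$, and the lift of the dilation has source $-2p$. So, with $A=2q\,x_1dx_2$, the field
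\[
X=-2\sigma_0\sigma_1\,\partial_y-\frac{\sigma_0^2}{p}\big(y\partial_y+x_1\partial_{x_1}+x_2\partial_{x_2}+2t\partial_t\big)
\]
has source $2\sigma_0\sigma$ and solves \eqref{sol}.

Conversely, let $X$ have source $\sigma$. Since $C\neq0$, we have $T_r\not\equiv0$, and we work where $T_r\neq0$. With $dz=dr/s$, the metric $g_{V+\varepsilon\sigma}$ is conformal to
\[
\tilde g_\varepsilon=dz^2+g_\Sigma+T_\varepsilon^{-2}\vartheta^2,\qquad T_\varepsilon=T+\varepsilon s\sigma,\qquad d\vartheta=-\mu\vol_\Sigma .
\]
Thus
\begin{equation}\label{triv}
\cL_X\tilde g_0=\partial_\varepsilon|_0\,\tilde g_\varepsilon+2u\,\tilde g_0
\end{equation}
for a function $u$. Consequently $\cL_X$ and $\partial_\varepsilon|_0$ agree on every natural conformal invariant. In particular $W^+(\tilde g_\varepsilon)=O(\varepsilon^2)$. All statements about $\tilde g_\varepsilon$ below are meant to first order in $\varepsilon$.

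The rotations of $\Sigma$ lift to isometries of $\tilde g_\varepsilon$. So $W^\pm$ have the eigenforms $\Phi^\pm=T_\varepsilon^{-1}\vartheta\wedge dz\pm\vol_\Sigma$ and a double eigenvalue on their complements. The difference of the eigenvalues of $\Phi^+$ and $\Phi^-$ is a fixed multiple of the curvature component pairing $T_\varepsilon^{-1}\vartheta\wedge dz$ with $\vol_\Sigma$, which is $\pm\mu\,\partial_zT_\varepsilon/T_\varepsilon^2$. Therefore, up to a constant factor,
\[
\Psi=(\partial_zT_\varepsilon)\,T_\varepsilon^{-2}\,\Phi^-
\]
is a conformal invariant. So is its Lee form $\Lambda$, defined by $d\Psi=\Lambda\wedge\Psi$. We have
\begin{equation}\label{lee}
\Lambda=d\log|\partial_zT_\varepsilon/T_\varepsilon^2|+\mu\,dz/T_\varepsilon ,
\end{equation}
and $\Lambda=d\log|T_r/T|$ for $\varepsilon=0$.

Suppose first that $T_r/T$ is constant. Then $c<0$ and $\sigma=(C-\sigma_1T_r)/c$. After adding a multiple of $s\,\partial_r$ and rescaling, $X$ has source $1$. Repeat the above with $T_\varepsilon=T+\varepsilon s$. The potential $V+\varepsilon$ again satisfies \eqref{radial}, so $\Lambda=d\log|\partial_rT_\varepsilon/T_\varepsilon|$. Its $\varepsilon$-derivative is $-d(\mu/(TT_r))\ne0$. But $\Lambda=0$ at $\varepsilon=0$, so $\cL_X\Lambda=0$. This is a contradiction.

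We may therefore work where $\Lambda\neq0$. Since $\cL_X\Lambda=d(\Lambda(X))$ is a multiple of $dz$, we have $X(z)=\chi(z)$. The line spanned by $\vartheta$ is determined by $\Lambda$ and $\Psi$ and does not depend on $\varepsilon$, so $\cL_X\vartheta=\phi\,\vartheta$ for a function $\phi$. Now \eqref{triv} gives
\[
u=\chi_z,\qquad\cL_Xg_\Sigma=2\chi_z\,g_\Sigma,\qquad\phi=\chi_z+(\chi T_z-s\sigma)/T .
\]
Differentiating $\cL_X\vartheta=\phi\vartheta$ shows that $\phi=2\chi_z$ is constant. Hence
\[
s\sigma=\chi T_z-\chi_zT .
\]
If $\chi_z=0$, then $\sigma=\chi T_r$, which forces $C=0$. So $X$ induces a non-isometric homothety of $\Sigma$. Thus $\Sigma$ is flat and $s_r^2=-cs^2$.

If $c=0$, then $s$ is constant and $T$ and $\chi$ are affine in $z$. Then $\sigma$ is constant and again $C=0$. Hence we may take $c=-1$ and $s=1/y$, so that $V=p+qy^2$ with $q\neq0$. Finally $p\ne0$, because $T_r/T$ is not constant.
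\end{proof}

\subsection{Gibbons--Hawking case}\label{se:4-2}

\begin{lemma}\label{ghsol}
Let $c\ne0$ and let $V$ be non-constant. If some vector field has source $1$, then locally $Y(V)=bV+1$ for a Killing field $Y$ of $h$ and a constant $b$.
\end{lemma}

\begin{proof}
The commutator of $D_{Y_1}$ and $D_{Y_2}$ is the curvature of $h$ plus $\langle dV,Y_1\times Y_2\rangle\partial_t$. In particular $\curl Df=f'dV$ and $\dv\curl R=\langle R',dV\rangle$. Let $X$ satisfy \eqref{src} with a constant source. Since $V$ is harmonic, the first equation gives
\begin{equation}\label{curlid}
\curl(dV\times Z)=D(Z(V))+\ell\,dV .
\end{equation}
Take the curl of the second equation of \eqref{src}. Using the third equation and $Df'=dV\times Z'-V^2Z''$, we obtain
\begin{equation}\label{Dl}
D\ell=-\curl(VZ')-V^2Z'' .
\end{equation}

\emph{Step 1: projectable fields.} If $Z'=0$, then $\ell$ is constant by \eqref{Dl}, and so $\ell=0$ because $c\ne0$. By \eqref{src}, $f'$ is a constant $b$, and $X$ is one of the lifts in \eqref{lift}. It thus suffices to find a field of source $1$ with $Z'=0$.

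The fields with constant source form a finite-dimensional space, since those with source $0$ are conformal. The operator $X\mapsto[K,X]=X'$ acts on this space, and its image has source $0$. Hence some field of source $1$ lies in its generalized kernel, and is polynomial in $t$. If this field has $Z'\neq0$, then one of its $t$-derivatives (possibly of order zero) is a field $X$ with constant source and
\[
Z''=0,\qquad B:=Z'\not\equiv0 .
\]
We will show that the existence of such an $X$ implies
\begin{equation}\label{horo}
|dV|^2=-4cV^2 .
\end{equation}
This finishes the proof. Indeed, \eqref{horo} allows us to take $c=-1$. Then $|d\log V|^2=4$ and $\Delta\log V=-4$, and Bochner's formula gives $|\Hes_{\log V}|^2=8$. So the level sets of $V$ are umbilical, with principal curvatures $\pm1$, and $V=qy^2$. By Lemma~\ref{radsol} with $\sigma=1$, this potential admits no field of source $1$.

\emph{Step 2: two identities.} By Step 1 applied to $\tilde B:=[K,X]$, the field $B$ is Killing, $B(V)=bV$, $f''=b$ and $\ell'=0$. Put $B^*=\frac12\curl B=R'$. Then
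\[
\nabla^h_YB=B^*\times Y,\qquad\nabla^h_YB^*=c\,B\times Y .
\]
So $B^*$ is a non-zero Killing field commuting with $B$. Moreover $\langle B,B^*\rangle$ and $C_0=|B^*|^2+c|B|^2$ are constant.

By \eqref{Dl}, $\ell$ is harmonic. The contracted Ricci identity for $Z$ is $\curl R=2d\ell+2cZ+dV\times B$, and its divergence is $B^*(V)=6c\ell-2B^*(V)$. Thus
\begin{equation}\label{two}
d\ell=B\times dV-2VB^*,\qquad2c\,\ell=B^*(V).
\end{equation}
In particular $b\ell=B(\ell)=-2V\langle B,B^*\rangle$.

\emph{Step 3: the case where $\ell/V$ is constant.} By the last equation, this includes the case $b\neq0$. If $\ell\ne0$, then \eqref{two} gives $\langle d\ell,dV\rangle=-4cV\ell$, which is \eqref{horo}.

If $\ell=0$, then $B\times dV=2VB^*$. Take the curl, using \eqref{curlid} for $B$, and pair the result with $B$. This gives $b^2=-4C_0$. Hence $|B|^2|dV|^2=V^2(b^2+4|B^*|^2)=-4cV^2|B|^2$, and \eqref{horo} follows.

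\emph{Step 4: the case $b=0$, $\ell\not\equiv0$.} Now $\langle B,B^*\rangle=0$, and there are coordinates with $B=\partial_\phi$, $B^*=\partial_\psi$ and
\[
h=dr^2+w(r)^2d\psi^2+u(r)^2d\phi^2,\qquad u_r=w,\quad w_r=-cu,\quad w^2+cu^2=C_0 .
\]
The function $f'+\ell$ is independent of $t$. By \eqref{src} and \eqref{two}, its differential is $-2VB^*=-2Vw^2d\psi$. So $V=F(\psi)/w^2$, and $F$ is not constant because $2c\ell=F_\psi/w^2$. Harmonicity of $V$ means $F_{\psi\psi}=-4cC_0F$. Therefore
\[
|dV|^2+4cV^2=E/w^6,\qquad\text{where }E=F_\psi^2+4cC_0F^2\text{ is constant.}
\]
Suppose that $E\ne0$. Then a Killing field preserving $V$ preserves $w$ and $F$, so it is a constant multiple of $B$.

The field $\tilde B=B+f'K$ preserves $h$, $V$ and $\vartheta$, and commutes with $K$. So $[\tilde B,X]$ has source $0$ and commutes with $K$. By Step 1 it projects to a Killing field preserving $V$, that is, to $c_1B$ for a constant $c_1$. Write $Z=\zeta_1\partial_r+\zeta_2\partial_\psi+\zeta_3\partial_\phi$. Then $\zeta_1$ and $\zeta_2$ depend only on $(r,\psi)$. Also $\zeta_3'=1$ and $\tilde B(\zeta_3)=c_1$, so $D_B\zeta_3=c_1-f'$.

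Put $Q(\psi)=f'+\ell-c_1$, so that $Q_\psi=-2F$. The $\phi\phi$-, $rr$- and $r\psi$-components of the first equation of \eqref{src} give, in turn,
\[
\zeta_1=\frac{Qu}w,\qquad\ell=\partial_r\zeta_1=\frac{C_0Q}{w^2},\qquad\partial_r\zeta_2=\frac{2Fu}{w^3}.
\]
Hence $F_\psi=2cC_0Q$ and $\zeta_2=F/(cw^2)+\zeta_0(\psi)$. The third equation of \eqref{src} now takes the form
\[
6\,C_0QF\,w^{-4}+G(\psi)\,w^{-2}=\varsigma
\]
for some function $G$. Since $w(r)$ is not constant, $C_0QF=0$. This contradicts $F>0$ and $\ell\not\equiv0$. Thus $E=0$, and \eqref{horo} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{triple}, Theorem~\ref{fluid} applies. Its case (i) gives the metrics (1) and, by Lemma~\ref{ghsol}, the metrics (2). Its case (ii) gives the metrics (3), by Lemma~\ref{radsol}.

Conversely, we have exhibited a soliton field for (1) and for (3). For (2), equations \eqref{ricci} and \eqref{lift} show that $X=-2c\tilde Y$ solves \eqref{sol} with $\lambda=\frac\tau6-bc$. In all three cases $\beta\ne0$ and $\omega\not\equiv0$, so the metric is neither Einstein nor locally conformally flat.
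\end{proof}

\subsection{Complete case}\label{se:4-3}

We use two standard tools. First, a local conformal vector field of a simply connected real-analytic conformal manifold extends globally \cite{Am}. Second, we need the following results of Yau \cite{Yau} on a complete manifold with Ricci curvature bounded below.
\begin{itemize}
\item A positive harmonic function $V$ has bounded $|\nabla\log V|$, and it is constant if $\rho\geq0$.
\item For a smooth function $G$ bounded above, there is a sequence of points along which $G\to\sup G$, $|\nabla G|\to0$ and $\limsup\Delta G\le0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $(M,g,X)$ be complete and simply connected, with $M_0\neq\emptyset$ and $W\not\equiv0$.

\emph{Case 1: $\gamma\not\equiv0$ on $M_0$.} The open set $U\subset M_0$ where $\gamma\ne0$ and $\omega\ne0$ is non-empty. On $U$ the metric is locally one of those in Theorem~\ref{local}-(3). Let $M_I=I\times\mathbb R^3$ be such a model, where $I$ is a maximal interval of values $y>0$ with $V>0$ and $\sigma\ne0$. The Heisenberg group acts isometrically and transitively on the level sets of $y$, and $\omega$ and $\gamma$ vanish nowhere. The $y$-lines are geodesics with length element $V^{1/2}dy/(y|\sigma|)$, and
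\[
\beta=\sigma_0\sigma/V,\qquad\sigma_y=-\sigma_1V/y^2 .
\]
An endpoint of $I$ is at infinite distance if it is $\infty$ or a zero of $\sigma$; note that a common zero of $\sigma$ and $V$ is a double zero of $\sigma$. At any other endpoint the distance is finite and $|\beta|\to\infty$. So the analytic metric of $M_I$ cannot be continued along the $y$-lines, and a single model $M_I$ serves for a whole component of $U$.

Along a bounded geodesic segment in that component, $\beta$ is bounded, so $y$ stays in a compact subset of $I$. Hence $|\beta|$, $|\omega|$ and $|\gamma|$ stay away from zero, and no geodesic can leave $U$. Thus $U=M$, and both endpoints of $I$ are at infinite distance. Then $M_I$ is complete, and by analyticity it is isometric to $M$.

Since $\sigma$ is monotone on $\{V\geq0\}$, the model $M_I$ is complete exactly when $q>0$ and $I=(y_0,\infty)$, with $\sigma(y_0)=0$ and $V(y_0)\ge0$. By a dilation and a homothety we arrange
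\[
y_0=q=1,\qquad p=\epsilon\geq-1,\qquad\sigma=(y-1)(y+\epsilon)/y .
\]
The condition $p\sigma_0\ne0$ means $\epsilon\neq0,1$. This gives the metrics in (2), and also proves the converse for them.

\emph{Case 2: $\gamma\equiv0$ on $M_0$.} Let $M_1$ be a component of $M_0$, and use the function $V=1/|\beta|$ and the constant $\theta_0$ from the proof of Theorem~\ref{fluid}. Then $e(\sqrt V)=\theta_0$. If $\theta_0\neq0$, an integral curve of $\pm e$ stays in $M_1$ and reaches $V=0$ in finite length. The curvature blows up along it, which is impossible. So $M_1$ is of Gibbons--Hawking type with $c=\pm1$.

\smallskip
(a) \emph{We show that $M_1=M$.} The local Killing field $K$ extends to a conformal field on $M$, and by unique continuation $|K|^2=1/V$ on $M_1$. By Lemma~\ref{ghsol} there is a local lift $\tilde Y$ with source $1$. Since $\tilde Y+X/(2c)$ is conformal, $\tilde Y$ also extends to $M$. The conformal field $[K,\tilde Y]-bK$ vanishes on an open set, hence on $M_1$. So on all of $M_1$,
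\[
\tilde Y(V)=bV+1,\qquad\dv_g\tilde Y=2b+1/V .
\]

Suppose that $o\in\partial M_1$. Then $K(o)=0$. As $K$ is Killing on $M_1$, its conformal factor vanishes to first order at $o$. A non-zero conformal field has non-zero $2$-jet, so $\nabla K(o)\ne0$. By \eqref{torsion}, the two-form $dK^\flat=2V^{-1/2}(*\omega-e\wedge\omega)$ is anti-self-dual on $M_1$. Hence $\nabla K(o)$ is invertible, and $o$ is a non-degenerate minimum of $|K|^2$.

For large $L$ there is thus a small ball $\mathcal B$ around $o$ with $\mathcal B\setminus\{o\}\subset M_1$, with $V\geq L$ on $\mathcal B\setminus\{o\}$, and with $V=L$ on $\partial\mathcal B$. The divergence theorem gives
\[
\int_{\mathcal B}(2b+1/V)=-(bL+1)\int_{\partial\mathcal B}|\nabla V|^{-1}.
\]
For large $L$ the two sides have opposite signs, whatever $b$ is. Hence $M_1=M$.

\smallskip
(b) \emph{We show that $c=-1$ and $\inf V>0$.} The function $V$ is positive, non-constant and $g$-harmonic. As $\rho=2ch$, Yau's theorem gives $c=-1$. Let $Z$ be the horizontal part of $\tilde Y$. Along an integral curve of $Z$, the norm $|Z|_h$ is constant and $Z(V)=bV+1$. So $|Z|_g^2=V|Z|_h^2$ is bounded on bounded time intervals, and $Z$ is complete.

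A solution of this linear equation for $V$ is positive for all time only if $b<0$ and $V\ge-1/b$. After a homothety, $b=-1$ and $V=1+V_0$ with $Z(V_0)=-V_0$. The maximum principle gives $V_0>0$.

\smallskip
(c) \emph{We show that $h$ is complete.} In this paragraph gradients and Laplacians refer to $g$. Put $F=|\nabla\log V|^2$ and $\Delta_V=\Delta+2\langle\nabla\log V,\nabla\,\cdot\,\rangle$. Then $\Delta\log V=-F$ and $\Delta_V(1/V)=0$. Since $\rho\ge-2g/V$, Bochner's formula shows that $G=F-8/V$ satisfies
\[
\Delta_VG\geq\tfrac12F^2-4F/V=\tfrac12FG .
\]
As $\rho\geq-2g$, the function $F$ is bounded. Since $F\geq G$, Yau's maximum principle gives $G\leq0$, that is, $|d\log V|_h^2\le8$.

Consequently a horizontal curve of finite $h$-length has finite $g$-length. The local projections onto $(N,h)$ develop to a submersion $M\to\mathbb H^3$, and every path has a horizontal lift. So this map is a fibre bundle. Its fibre is connected and simply connected, and is therefore a single orbit of the complete, nowhere vanishing field $K$. Thus $M=\mathbb H^3\times\mathbb R$, with a metric as in (1).

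\smallskip
Conversely, a metric in (1) is complete, because it is invariant under translations in $t$ and $g_V\geq h$. By Theorem~\ref{local} with $b=c=-1$, it is a soliton with $\lambda=\frac\tau6-1$; the lift $\tilde Y$ exists globally because $\mathbb H^3$ is simply connected. The Harnack inequality and interior estimates bound all $h$-derivatives of $\log V$. Since $V\geq1$, the curvature is bounded. The family is infinite-dimensional by Remark~\ref{examples} below.

Finally, suppose that a compact almost soliton were neither Einstein nor locally conformally flat. Then the function $n$ would attain its maximum on the universal cover. In (1) this is impossible, because $n=-1/V$ with $V$ harmonic and non-constant. In (2) it is impossible because $dn=-2\beta\omega$ vanishes nowhere.
\end{proof}

\begin{remark}\label{examples}\rm
Let $0<|\alpha|<2$, and let $\varphi$ be any positive continuous function on the unit circle. In the upper half-space model, the Poisson integral
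\[
V_0(x,y)=\int_{\mathbb R^2}\Big(\frac{y}{y^2+|x-\zeta|^2}\Big)^2|\zeta|^\alpha\,\varphi\Big(\frac\zeta{|\zeta|}\Big)\,d\zeta
\]
is positive, harmonic and homogeneous of degree $\alpha$. It therefore satisfies the condition of Theorem~\ref{global}-(1), with $Y$ a multiple of the dilation field, and it determines $\varphi$. By \eqref{ricci}, the metric determines $V$ up to an isometry of $\mathbb H^3$. So these solitons depend on an arbitrary function of one variable. They are proper, since $\lambda=-1-1/V$.
\end{remark}

\begin{remark}\rm
Equation \eqref{ricci} explains the role of the Schouten flow. For every metric of Gibbons--Hawking or Beltrami type, the family $g_{V-2c_0\varepsilon}$, with $h$ and $\vartheta$ fixed, solves that flow in the time variable $\varepsilon$ and stays half conformally flat. The solitons (1) and (2) of Theorem~\ref{local} are the cases in which adding a constant to $V$ can be undone by a diffeomorphism and a homothety.
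\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} A. M. Amores, Vector fields of a finite type $G$-structure, \emph{J. Differential Geom.} \textbf{14} (1979), 1--6.
\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London Ser. A} \textbf{362} (1978), 425--461.
\bibitem{BP} P. Baird, R. Pantilie, On Ricci solitons and twistorial harmonic morphisms, arXiv:1210.4688.
\bibitem{BG} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, Four-dimensional neutral signature self-dual gradient Ricci solitons, arXiv:1410.8654.
\bibitem{BGV} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, X. Valle-Regueiro, Half conformally flat gradient Ricci almost solitons, arXiv:1601.04837.
\bibitem{Cal} D. M. J. Calderbank, Selfdual Einstein metrics and conformal submersions, arXiv:math/0001041.
\bibitem{Cat} G. Catino, A note on four dimensional (anti-)self-dual quasi-Einstein manifolds, arXiv:1102.3893.
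\bibitem{CCDMM} G. Catino, L. Cremaschi, Z. Djadli, C. Mantegazza, L. Mazzieri, The Ricci--Bourguignon flow, \emph{Pacific J. Math.} \textbf{287} (2017), 337--370.
\bibitem{CM} G. Catino, C. Mantegazza, The evolution of the Weyl tensor under the Ricci flow, arXiv:0910.4761.
\bibitem{CaMa} G. Catino, L. Mazzieri, Gradient Einstein solitons, arXiv:1201.6620.
\bibitem{CW} X. Chen, Y. Wang, On four-dimensional anti-self-dual gradient Ricci solitons, arXiv:1102.0358.
\bibitem{GH} G. W. Gibbons, S. W. Hawking, Gravitational multi-instantons, \emph{Phys. Lett. B} \textbf{78} (1978), 430--432.
\bibitem{Ham} R. S. Hamilton, Four-manifolds with positive curvature operator, \emph{J. Differential Geom.} \textbf{24} (1986), 153--179.
\bibitem{JT} P. E. Jones, K. P. Tod, Minitwistor spaces and Einstein--Weyl spaces, \emph{Classical Quantum Gravity} \textbf{2} (1985), 565--577.
\bibitem{LeB} C. LeBrun, Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$, \emph{J. Differential Geom.} \textbf{34} (1991), 223--253.
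\bibitem{PW} R. Pantilie, J. C. Wood, A new construction of Einstein self-dual metrics, arXiv:math/0109184; Twistorial harmonic morphisms with one-dimensional fibres on self-dual four-manifolds, arXiv:math/0305110.
\bibitem{PRRS} S. Pigola, M. Rigoli, M. Rimoldi, A. G. Setti, Ricci almost solitons, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{10} (2011), 757--799.
\bibitem{Yau} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 201--228.
\end{thebibliography}

\end{document}
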